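\documentclass[a4paper]{amsart}
\usepackage{tikz-cd}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Highest weight categories and projective covers]
{Highest weight categories, recollements,\\ and projective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Filt}{\operatorname{Filt}\nolimits}
\newcommand{\Serre}{\operatorname{Serre}\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
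\def\De{\Delta}
\def\Ga{\Gamma}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}

\begin{document}

\begin{abstract}
  We give a short and self-contained proof of Krause's
  characterisation of highest weight categories by homological
  recollements. A bound on Loewy lengths supplies both the injective
  objects needed for one implication and the projective objects
  needed for the other.
\end{abstract}

\maketitle

\section{Introduction}

A highest weight category in the sense of Cline, Parshall, and Scott
\cite{CPS} can be taken apart one weight at a time. Krause showed that
this property, expressed through recollements of abelian categories,
characterises such categories \cite[Theorem~3.4]{Kr}. The purpose of
this note is to simplify the proof of his theorem. We keep its full
generality, so there is no ground field.

\begin{thm}[Krause]\label{th:main}
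  Let $\A$ be an abelian length category with finitely many simple
  objects such that $\A$ and $\A^\op$ are Ext-finite. The following
  conditions are equivalent.
\begin{enumerate}
\item $\A$ is a highest weight category.
\item There are full subcategories
  $0=\A_0\subseteq\A_1\subseteq\ldots\subseteq\A_n=\A$ and division
  rings $\Ga_1,\ldots,\Ga_n$ such that every inclusion
  $\A_{i-1}\to\A_i$ is part of a homological recollement
\[
\begin{tikzcd}
  \A_{i-1}\arrow{rr}&&\A_i
  \arrow[yshift=-1.5ex]{ll}\arrow[yshift=1.5ex]{ll}
  \arrow{rr}[description]{j^*}&&\mod\Ga_i\,.
  \arrow[yshift=-1.5ex]{ll}{j_*}\arrow[yshift=1.5ex]{ll}[swap]{j_!}
\end{tikzcd}
\]
\end{enumerate}
The standard objects $\De_1,\ldots,\De_n$ and the recollements
correspond to each other via $\De_i\cong j_!(\Ga_i)$ and
\[\A_i=\Serre(\De_1,\ldots,\De_i),\qquad
\A_{i-1}=\{X\in\A_i\mid\Hom_\A(\De_i,X)=0\}.\]
\end{thm}

Each implication contains an existence problem. For (1) $\Rightarrow$
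(2) one needs injective objects in order to define $j_*$, and for (2)
$\Rightarrow$ (1) one needs projective objects. In \cite{Kr} the two
are treated by different methods. The first implication is proved by
passing to modules over a right artinian ring. It invokes Gabriel's
description of such module categories, Auslander's correspondence
between subcategories and ideals, and a criterion of Geigle and
Lenzing for homological ring epimorphisms; see \cite[\S2]{Kr}. For the
second implication, filtered objects are built by universal
extensions and then shown to be projective, much as in
\cite[Theorem~3.2.1]{BGS}.

Our observation is that one lemma solves both problems. Either
condition of the theorem bounds the Loewy lengths in $\A$, and such a
bound is self-dual. It yields projective covers and injective
envelopes by Gabriel's criterion, for which we include a proof of a few
lines. After that nothing remains to be constructed. If $Q$ is
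projective in $\A_{n-1}$, then the kernel $V$ of its projective cover
in $\A$ satisfies
\[\Hom_\A(V,\A_{n-1})=0=\Ext^1_\A(V,\A_{n-1}),\]
and this forces $V\cong\De_n^r$. So the universal extensions, the
finiteness argument that allows one to form them, and the check of
their projectivity all drop out. The passage to rings is not needed
either. We take for granted only basic facts on composition length
and adjoint functors, and the long exact sequence for $\Ext$.

The closest other proof is due to Wiggins \cite{Wi}. He deduces the
theorem, for modules over finite dimensional algebras, from a
characterisation of $\varepsilon$-stratified categories. Extending
work of Cipriani and Woolf \cite{CW}, he also proves that projectives
exist in a recollement independently of any filtration. The relation
between $\Ext^2$ and projectivity of an idempotent ideal, which lies
behind the argument for $V$, is classical; see \cite{APT,DR89}.
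Further credits accompany the lemmas.

We prepare the ground in \S\ref{se:rec} and prove the theorem in
\S\ref{se:hwt}. An appendix, which plays no role in that proof, treats
the description of standard objects stated in \cite[Theorem~1.1]{Kr}.

\section{Recollements}\label{se:rec}

Throughout, $\A$ is an abelian category in which every object $X$ has
finite composition length $\ell(X)$ and which has finitely many simple
objects up to isomorphism. Subcategories are full and closed under
isomorphisms, and $\Ext$ is understood in the sense of Yoneda. A
\emph{Serre subcategory} is one that is closed under subobjects,
quotients, and extensions. An equation such as $\Hom_\A(X,\B)=0$ means
vanishing for all objects of $\B$.

\subsection*{Abelian length categories}

One calls $\A$ \emph{Ext-finite} if $\Ext^1_\A(S,T)$ has finite
dimension over the division ring $\End_\A(T)$ whenever $S$ and $T$ are
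simple. Serre subcategories inherit this property.

The \emph{height}, or Loewy length, of an object is the least number
of factors in a filtration with semisimple factors. It is subadditive
on short exact sequences, and any quotient of a power $X^r$ has height
at most $\ell(X)$. We say that $\A$ has \emph{finite height} if the
heights of its objects are bounded. This holds for $\A$ if and only if
it holds for $\A^\op$. It holds when $\A$ has a \emph{projective
generator}, meaning a projective $P$ such that every object is a
quotient of some $P^r$.

An epimorphism $X\to Y$ is \emph{essential} if no proper subobject of
$X$ maps onto $Y$. It is a \emph{projective cover} if in addition $X$
is projective; \emph{injective envelopes} are defined dually. Let $K$
be the kernel of an essential epimorphism $X\to Y$ and let $T$ be
simple. Every $\phi\colon X\to T$ vanishes on $K$, since otherwise the
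proper subobject $\Ker\phi$ would map onto $Y$. Hence the connecting
map is an $\End_\A(T)$-linear embedding
\begin{equation}\label{eq:ess}
\Hom_\A(K,T)\hookrightarrow\Ext^1_\A(Y,T).
\end{equation}

The next lemma is part of Gabriel's criterion \cite[8.2]{Ga}. We prove
it by dualising the maximal essential extensions of Eckmann and Schopf
\cite{ES}. Related length arguments occur in \cite{CW,Pa}.

\begin{lem}\label{le:cover}
  Let $\A$ have finite height. If $\A$ is Ext-finite, then every
  object has a projective cover. If $\A^\op$ is Ext-finite, then every
  object has an injective envelope.
\end{lem}
\begin{proof}
  By duality it suffices to prove the first assertion. Let $T$ run
  through the isomorphism classes of simple objects, and take
  dimensions over $\End_\A(T)$. The function
  $e(Y)=\sum_T\dim\Ext^1_\A(Y,T)$ is subadditive on short exact
  sequences. So $e(Y)\le d\,\ell(Y)$, where $d$ bounds its values on
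  simple objects.

  Let $X\to Y$ be an essential epimorphism with kernel $K$. If $K$ is
  semisimple, then $\ell(K)=\sum_T\dim\Hom_\A(K,T)\le e(Y)$ by
  \eqref{eq:ess}, and so $\ell(X)\le(1+d)\ell(Y)$. In general, let $h$
  bound the heights in $\A$. Filtering $K$ factors $X\to Y$ into $h$
  essential epimorphisms with semisimple kernels. Thus
  $\ell(X)\le(1+d)^h\ell(Y)$.

  We may therefore choose an essential epimorphism $P\to Y$ with
  $\ell(P)$ maximal. Given an epimorphism $Z\to P$, let
  $Z'\subseteq Z$ be minimal among the subobjects mapping onto $Y$.
  Then $Z'$ maps onto $P$ because $P\to Y$ is essential, and
  $\ell(Z')\le\ell(P)$ because $Z'\to Y$ is essential. So $Z'\to P$ is
  invertible and $Z\to P$ splits. Hence $P$ is projective.
\end{proof}

\subsection*{Recollements over a division ring}

Fix a projective object $\De$ of $\A$ such that $\Ga=\End_\A(\De)$ is a
division ring. The kernel of the exact functor $\Hom_\A(\De,-)$ is a
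Serre subcategory
\[\De^\perp=\{X\in\A\mid\Hom_\A(\De,X)=0\}.\]

\begin{lem}\label{le:perp}
  For $X\in\A$ the number $r=\dim_\Ga\Hom_\A(\De,X)$ is finite, and
  there is an exact sequence
\begin{equation}\label{eq:four}
0\lto X'\lto\De^r\lto X\lto X''\lto 0
\qquad\text{with}\quad X',X''\in\De^\perp.
\end{equation}
If $\Hom_\A(X,\De^\perp)=0=\Ext^1_\A(X,\De^\perp)$, then
$X\cong\De^r$.
\end{lem}
\begin{proof}
  A non-zero morphism from $\De$ to a simple object $S$ is an
  epimorphism, so every morphism $\De\to S$ factors through it. Thus
  $\dim_\Ga\Hom_\A(\De,S)\le 1$, and $r\le\ell(X)$ follows. A basis of
  $\Hom_\A(\De,X)$ defines a morphism $\De^r\to X$ which
  $\Hom_\A(\De,-)$ makes invertible. This gives \eqref{eq:four}.

  Under the last hypothesis $X''=0$ and the sequence splits. Then $X'$
  is a quotient of $\De^r$ lying in $\De^\perp$, so $X'=0$.
\end{proof}

\begin{defn}
  Let $j^*\colon\A\to\C$ be an exact functor between abelian
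  categories, with kernel $\B$. These data form a \emph{recollement}
  if the inclusion $\B\to\A$ has a left and a right adjoint, and $j^*$
  has a left adjoint $j_!$ and a right adjoint $j_*$ that are both
  fully faithful. We call the inclusion of a Serre subcategory $\B$,
  or a recollement containing it, \emph{homological} if the canonical
  map $\Ext^p_\B(X,Y)\to\Ext^p_\A(X,Y)$ is bijective for all
  $X,Y\in\B$ and $p\ge0$.
\end{defn}

Write $\mod\Ga$ for the category of finite dimensional right
$\Ga$-modules. The following is the familiar recollement attached to
an idempotent, in categorical form.

\begin{lem}\label{le:rec}
  If $\A$ has injective envelopes, then
  $j^*=\Hom_\A(\De,-)\colon\A\to\mod\Ga$ defines a recollement with
  kernel $\De^\perp$ and $j_!(\Ga)\cong\De$.
\end{lem}
\begin{proof}
  Having finite length, each object has a largest quotient and a
  largest subobject in $\De^\perp$. These give the adjoints of the
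  inclusion. Now consider the map
\begin{equation}\label{eq:adj}
\Hom_\A(X,Y)\lto\Hom_\Ga(j^*X,j^*Y).
\end{equation}
It is bijective for $X=\De^r$ and all $Y$. As $j^*\De^r=\Ga^r$, we
obtain a left adjoint $\Ga^r\mapsto\De^r$. Its unit is invertible, so
it is fully faithful.

Let $L$ be a simple quotient of $\De$ with injective envelope
$\nabla$, and let $\pi$ be the composite $\De\to L\to\nabla$. The
image of every non-zero morphism into $\nabla$ contains $L$. This has
two consequences. First, $\Hom_\A(\De^\perp,\nabla)=0$. Second, for
$0\ne f\colon\De\to\nabla$ the projectivity of $\De$ gives
$\pi=f\gamma$ with $0\ne\gamma\in\Ga$, so $j^*\nabla\cong\Ga$.

For $Y=\nabla^s$, both sides of \eqref{eq:adj} are exact in $X$ and
vanish on $\De^\perp$. By \eqref{eq:four}, bijectivity for $X=\De^r$
therefore implies bijectivity for all $X$. We obtain a right adjoint
$\Ga^s\mapsto\nabla^s$. Its counit is invertible, so it is fully
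faithful.
\end{proof}

\section{Highest weight categories}\label{se:hwt}

Let $\Filt(\De_1,\ldots,\De_n)$ consist of the objects having a finite
filtration with factors among $\De_1,\ldots,\De_n$, and let
$\Serre(\De_1,\ldots,\De_n)$ be the Serre subcategory generated by the
$\De_i$. We use the definition from \cite[Definition~3.1]{Kr}.

\begin{defn}\label{de:hwt}
  We call $\A$ a \emph{highest weight category} with \emph{standard
  objects} $\De_1,\ldots,\De_n$ if there are exact sequences
\begin{equation}\label{eq:hwt}
0\lto U_i\lto P_i\lto\De_i\lto0\qquad(1\le i\le n)
\end{equation}
such that
\begin{enumerate}
\item each $\End_\A(\De_i)$ is a division ring,
\item $\Hom_\A(\De_i,\De_j)=0$ whenever $i>j$,
\item $U_i\in\Filt(\De_{i+1},\ldots,\De_n)$ for each $i$, and
\item $P_1\oplus\cdots\oplus P_n$ is a projective generator of $\A$.
\end{enumerate}
\end{defn}

The case $n=0$ is that of the zero category. For $n>0$ we have
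$U_n=0$, so $\De_n\cong P_n$ is projective. The next two lemmas remove
and adjoin this object. The first is \cite[Lemma~3.3]{Kr}. We keep
Krause's rearrangement of filtrations and compare the $\Ext$ groups by
dimension shifting.

\begin{lem}\label{le:down}
  Let $\A$ be a highest weight category with standard objects
  $\De_1,\ldots,\De_n$. Then $\B=\De_n^\perp$ is a highest weight
  category with standard objects $\De_1,\ldots,\De_{n-1}$, and the
  inclusion $\B\to\A$ is homological.
\end{lem}
\begin{proof}
  Let $i<n$. Every $U\in\Filt(\De_{i+1},\ldots,\De_n)$ has a subobject
  $V\cong\De_n^r$ with $U/V\in\Filt(\De_{i+1},\ldots,\De_{n-1})$.
  Indeed, let $U/U'\cong\De_j$ be the top factor of a filtration and
  choose $V'\subseteq U'$ by induction. If $j<n$, take $V=V'$. If
  $j=n$, then $U\cong U'\oplus\De_n$ and we take $V=V'\oplus\De_n$.

  Choose such a subobject $V_i\subseteq U_i$ and put $Q_i=P_i/V_i$.
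  The exact sequences
  \[0\lto U_i/V_i\lto Q_i\lto\De_i\lto0\qquad(1\le i<n)\]
  lie in $\B$, since $\De_1,\ldots,\De_{n-1}$ do. As
  $\Ext^p_\A(V_i,\B)=0$ for all $p\ge0$, we have
  \[\Ext^p_\A(Q_i,Y)\cong\Ext^p_\A(P_i,Y)\qquad(Y\in\B,\ p\ge0).\]
  The case $p=0$, together with $\Hom_\A(P_n,\B)=0$, shows that
  $Q=\bigoplus_{i<n}Q_i$ is a projective generator of $\B$. So $\B$ is
  a highest weight category.

  The case $p>0$ gives $\Ext^p_\A(Q,\B)=0$. For $X,Y\in\B$ choose an
  exact sequence $0\to N\to Q^r\to X\to0$. Whether computed in $\A$ or
  in $\B$, the group $\Ext^p(X,Y)$ for $p>0$ is then the cokernel of
  $\Ext^{p-1}(Q^r,Y)\to\Ext^{p-1}(N,Y)$. Induction on $p$ shows that
  the inclusion is homological.
\end{proof}

\begin{lem}\label{le:up}
  Let $\A$ be Ext-finite and let $\De_n$ be a projective object whose
  endomorphism ring is a division ring. Suppose that $\B=\De_n^\perp$
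  is a highest weight category with standard objects
  $\De_1,\ldots,\De_{n-1}$ and that $\B\to\A$ is homological. Then
  $\A$ is a highest weight category with standard objects
  $\De_1,\ldots,\De_n$.
\end{lem}
\begin{proof}
  The category $\B$ has a projective generator, so its heights are
  bounded, say by $h$. By \eqref{eq:four}, the heights in $\A$ are
  bounded by $h+\ell(\De_n)$. Thus $\A$ has projective covers by
  Lemma~\ref{le:cover}.

  For $i<n$ let $0\to W_i\to Q_i\to\De_i\to0$ be the sequence
  \eqref{eq:hwt} for $\B$. Let $P_i\to Q_i$ be a projective cover in
  $\A$, with kernel $V_i$. Since $Q_i$ is projective in $\B$, we have
  for $T,Y\in\B$ with $T$ simple
  \[\Hom_\A(V_i,T)\hookrightarrow\Ext^1_\A(Q_i,T)=0,\qquad
  \Ext^1_\A(V_i,Y)\cong\Ext^2_\A(Q_i,Y)=0,\]
  where the embedding is \eqref{eq:ess}. So $V_i$ has no simple
  quotient in $\B$, which means $\Hom_\A(V_i,\B)=0$.
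  Lemma~\ref{le:perp} now shows that $V_i$ is a power of $\De_n$. The
  kernel $U_i$ of $P_i\to Q_i\to\De_i$ satisfies $U_i/V_i\cong W_i$
  and therefore lies in $\Filt(\De_{i+1},\ldots,\De_n)$.

  Put $P_n=\De_n$. Conditions (1)--(3) of Definition~\ref{de:hwt} are
  now satisfied. A simple object is a quotient of some $Q_i$ if it
  lies in $\B$, and of $\De_n$ otherwise. So the projective object
  $\bigoplus_iP_i$ is a generator, by induction on length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The hypotheses on $\A$ pass to Serre subcategories. We use induction
  on $n$, the case $n=0$ being trivial.

  (1) $\Rightarrow$ (2): Having a projective generator, $\A$ has
  finite height, and so it has injective envelopes by
  Lemma~\ref{le:cover}. Put $\Ga_n=\End_\A(\De_n)$.
  Lemma~\ref{le:rec} gives a recollement with kernel
  $\A_{n-1}=\De_n^\perp$ and $j_!(\Ga_n)\cong\De_n$. By
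  Lemma~\ref{le:down} it is homological and the induction hypothesis
  applies to $\A_{n-1}$.

  (2) $\Rightarrow$ (1): Put $\De_n=j_!(\Ga_n)$. Then
  $\End_\A(\De_n)\cong\Ga_n$ because $j_!$ is fully faithful, and
  $\Hom_\A(\De_n,-)\cong j^*$ by adjunction. Thus $\De_n$ is
  projective and $\De_n^\perp=\A_{n-1}$. Apply the induction
  hypothesis to $\A_{n-1}$ and then Lemma~\ref{le:up}.

  In both constructions $\De_i\cong j_!(\Ga_i)$, and $\A_{i-1}$ is the
  kernel of the exact functor $\Hom_\A(\De_i,-)$ on $\A_i$. By
  \eqref{eq:four}, applied in $\A_i$, the Serre subcategory $\A_i$ is
  generated by $\A_{i-1}$ and $\De_i$. Hence
  $\A_i=\Serre(\De_1,\ldots,\De_i)$.
\end{proof}

\begin{rem}
  The implication (1) $\Rightarrow$ (2) uses Ext-finiteness only for
  $\A^\op$, and the converse uses it only for $\A$. In (2) it suffices
  that the maps $\Ext^2_{\A_{i-1}}(X,Y)\to\Ext^2_{\A_i}(X,Y)$ be
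  surjective, since $\Ext^1$ is unchanged in a Serre subcategory. That
  degree two is enough was noted for finite dimensional algebras in
  \cite{Wi}, and it is implicit in \cite{Kr}.
\end{rem}

\appendix

\section{Standard objects}

An extremal choice also shortens the proof of
\cite[Theorem~1.1]{Kr}. The argument is a variant of the
standardisation of Dlab and Ringel \cite{DR92}. We regard
$\F=\Filt(\De_1,\ldots,\De_n)$ as an exact category. So a projective
generator of $\F$ is an object $P\in\F$ with $\Ext^1_\A(P,\F)=0$ such
that each object of $\F$ is a quotient of some $P^r$ with kernel in
$\F$. Any two of these are direct summands of powers of each other.
Hence, if one is a projective generator of $\A$, then all are.

\begin{thm}[Dlab--Ringel, Krause]
  Suppose that $\A$ consists of the finitely generated modules over an
  artin $k$-algebra. Objects $\De_1,\ldots,\De_n$ make $\A$ a highest
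  weight category if and only if they satisfy conditions
  \textup{(1)} and \textup{(2)} of Definition~\ref{de:hwt} and
\begin{enumerate}
\item[(a)] $\Ext^1_\A(\De_i,\De_j)=0$ whenever $i\ge j$,
\item[(b)] the projective generators of $\F$ are projective generators
  of $\A$.
\end{enumerate}
\end{thm}
\begin{proof}
  Suppose we have sequences \eqref{eq:hwt} with
  $U_i\in\Filt(\De_{i+1},\ldots,\De_n)$ and $\Ext^1_\A(P_i,\F)=0$.
  Then $\bigoplus_iP_i$ is a projective generator of $\F$, by the
  horseshoe lemma and induction along a filtration. In a highest
  weight category this gives (b). Also (a) holds, since
  $\Ext^1_\A(\De_i,\De_j)$ is a quotient of $\Hom_\A(U_i,\De_j)$,
  which vanishes for $i\ge j$.

  For the converse it suffices to obtain such sequences from (a).
  Among the epimorphisms $X\to\De_i$ with kernel in
  $\Filt(\De_{i+1},\ldots,\De_n)$, choose one for which the tuple of
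  $k$-lengths of $\Ext^1_\A(X,\De_1),\ldots,\Ext^1_\A(X,\De_n)$ is
  lexicographically least. Suppose there is a non-split extension
  $0\to\De_j\to E\to X\to0$. By (a) we have $j>i$, and
  $\Ext^1_\A(X,\De_t)\to\Ext^1_\A(E,\De_t)$ is surjective for
  $t\le j$. For $t=j$ this map kills the class of the extension. So
  $E\to\De_i$ has a smaller tuple, a contradiction. Thus
  $\Ext^1_\A(X,\F)=0$ and we take $P_i=X$.
\end{proof}

\end{document}
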